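\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\swapnumbers

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\lip}{lip}

\title[A-T-menability and Hadamard spaces]{A-T-menability and coarse embeddings of covers into Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a metric space admitting a fibred coarse embedding into Hilbert
space embeds coarsely into a Hadamard space. In particular, every tower of
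covers defined by an infinite a-T-menable group embeds into a Hadamard space,
and its first nonlinear eigenvalues tend to zero, even when the group has
Property~$\tau$. Previous constructions of this kind applied to graphs of large
girth, random regular graphs, and quotients with a nonpositively curved model of
large injectivity radius. The proof rests on a local-to-global theorem: if all
balls of radius $14R$ in a metric space embed isometrically into Hilbert space,
then the metric, truncated at $2R$, embeds into a Hadamard space with distortion
less than $1.2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold. Consider an epimorphism of
its fundamental group onto an infinite group $G$, together with finite index
normal subgroups $G_n$ of $G$:
\begin{equation*}\label{setup}\tag{$*$}
 \pi_1(M)\twoheadrightarrow G=G_0\ge G_1\ge G_2\ge\cdots,\qquad
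 \bigcap_{n}G_n=\{1\},\qquad \Gamma_n:=G/G_n .
\end{equation*}
These data define a tower of regular covers $M_n$ of $M$, with deck groups
$\Gamma_n$. The first eigenvalues $\lambda_1(M_n)$ tend to zero when $G$ is
amenable. Arzhantseva and Guentner showed that they do so for the iterated
squares in a free group as well, and asked what can be said when $\pi_1(M)$ is
not large~\cite{AG}. With \v{S}pakula they proved that their tower embeds
coarsely into Hilbert space~\cite{AGS}. Both conclusions depend on the choice of
subgroups, since other towers for the free group are expanders.

The picture changes if we allow nonlinear targets. For a {\it Hadamard space\/}
$X$, that is, a complete CAT(0) space, put
\[
 \lambda_1(M;X)=\inf_f\;
 \frac{\int_M(\lip f)^2}{\inf_{z\in X}\int_M d(f(\cdot),z)^2}.
\]
Here $f:M\to X$ runs over the non-constant Lipschitz maps and $\lip f$ is the
pointwise Lipschitz constant, so that $\lambda_1(M;\R)=\lambda_1(M)$. Given a
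tower, one asks:
\begin{enumerate}
\item Do the $M_n$ embed uniformly coarsely into some Hadamard space?
\item Is there a Hadamard space $X$ for which $\lambda_1(M_n;X)\to0$?
\end{enumerate}
These are cases of two open problems: whether every sequence of graphs of
bounded degree embeds coarsely into a Hadamard space, and whether some such
sequence is an expander with respect to all Hadamard spaces;
see~\cite{MN,EMN,Esk}. Eskenazis, Mendel and Naor have shown that there are
metric spaces, not of bounded geometry, which embed coarsely into no Hadamard
space~\cite{EMN}.

The first expanders in Hadamard spaces were found by Gromov~\cite{Gr} and
Kondo~\cite{Ko}. A graph of large girth is CAT(1) after rescaling, so the
Euclidean cone over it is CAT(0). Random regular graphs are treated, by
refinements of this idea, in~\cite{MN,EMN2}. The cone construction applies to a
tower whenever $G$ acts properly on a CAT(0) space in such a way that the
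injectivity radii of the quotients by the $G_n$ tend to infinity. We show that
for actions on Hilbert space no condition on the injectivity radius is needed.
Recall that $G$ is {\it a-T-menable\/} if it has a metrically proper affine
isometric action on a Hilbert space.

\begin{thmA}
Every metric space which admits a fibred coarse embedding into Hilbert space
embeds coarsely into a Hadamard space. If the group $G$ in
\textup{(\ref{setup})} is a-T-menable then, for every choice of the subgroups
$G_n$, there is a Hadamard space $X$ into which the $M_n$ embed uniformly
coarsely, and $\lambda_1(M_n;X)\to0$ as $n\to\infty$.
\end{thmA}

Fibred coarse embeddings were introduced by Chen, Wang and Yu~\cite{CWY} in
connection with the coarse Baum-Connes conjecture. The coarse union of the
$\Gamma_n$ admits one exactly when $G$ is a-T-menable~\cite{CWW}. Many warped
cones admit one too~\cite{SW}.

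To see the difficulty, take $G=SL_2(\Z[1/p])$. This finitely presented group is
a-T-menable and has Property~$\tau$ (see~\cite{Lu}). Hence it is not large, and
$\lambda_1(M_n)$ is bounded away from zero in each of its towers. Moreover, every
$G_n$ contains a distorted element, which has translation length zero in any
isometric action. So there is no quotient to which the cone construction applies.
The same happens for any $G$ in which all the $G_n$ have torsion.

We replace the missing quotient by a spherical complex built from local data.
This gives the following result, which involves neither groups nor bounded
geometry. Call a pseudo-metric space {\it Euclidean\/} if it admits a distance
preserving map to a Hilbert space. All balls are closed.

\begin{thmB}
Let $R>0$ and let $(V,d)$ be a pseudo-metric space in which every ball of radius
$14R$ is Euclidean. There are a Hadamard space $X$ and a map $f:V\to X$ such that
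for all $x,y\in V$
\[
 2R\,\sin\frac{\min\{d(x,y),\pi R\}}{2R}\ \le\ d_X(f(x),f(y))\ \le\
 \min\{d(x,y),2R\}.
\]
In particular, $\min\{d,2R\}$ embeds into $X$ with distortion at most
$1/\sin 1<1.2$.
\end{thmB}

For a finite subset of Euclidean space our complex is, combinatorially, the alpha
complex of computational geometry~\cite{Ed}. Metrically it is the polar dual of
the hyperbolic polyhedron which lies above the hemispheres of radius $R$ centered
at the points. Polar duals are CAT(1), by theorems of Hodgson and
Rivin~\cite{HR} and of Charney and Davis~\cite{CD}. What we add is that this
particular dual recovers the Euclidean distances, with constants independent of
the dimension, and that it is determined locally. It therefore makes sense, and
remains CAT(1), when there is no ambient Euclidean space.

\section{Coarse embeddings and eigenvalues}

In this section we deduce Theorem~A from Theorem~B. We use a variant of a
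definition of Willett~\cite{Wi}. A metric space $Z$ is {\it asymptotically
embeddable\/} if there are non-decreasing functions
$\rho_-\le\rho_+:[0,\infty)\to[0,\infty)$, tending to infinity, with the following
property. For every $r>0$ there are a bounded set $K\subset Z$ and a function
$\delta$, defined on the pairs of points of $Z\setminus K$ at distance at most
$r$, such that
\begin{itemize}
\item $\rho_-(d(x,y))\le\delta(x,y)\le\rho_+(d(x,y))$,
\item $\delta$ is a Euclidean pseudo-metric on each subset of $Z\setminus K$ of
diameter at most $r$.
\end{itemize}
A fibred coarse embedding~\cite{CWY} provides, for each $r$ and outside a bounded
set, maps of the subsets of diameter at most $r$ to Hilbert space. These maps have
control functions independent of $r$, and any two of them differ on their common
domain by an isometry of Hilbert space. The distances between images then define
a function $\delta$ as above. So the first assertion of Theorem~A follows from
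the next proposition.

\begin{prop}\label{prop:coarse}
An asymptotically embeddable metric space $Z$ embeds coarsely into a Hadamard
space.
\end{prop}

\begin{proof}
We may assume that $Z$ is unbounded. Fix $o\in Z$. Let $j\ge1$, put $R=2^j$ and
choose $r>0$ with $\rho_-(r/2)\ge29R$. Let $K_j$ and $\delta$ be as in the
definition, with $K_j$ enlarged so as to contain $B(o,j)$. On $Z\setminus K_j$ put
\[
 \bar\delta(x,y)=\begin{cases}
 \min\{\delta(x,y),29R\}, & d(x,y)\le r,\\
 29R, & d(x,y)>r.\end{cases}
\]
Then $\min\{\rho_-(d),29R\}\le\bar\delta\le\rho_+(d)$, and $\bar\delta(x,y)<29R$
implies $d(x,y)<r/2$. If $\bar\delta(x,y)+\bar\delta(y,z)<29R$ then $\{x,y,z\}$
has diameter less than $r$, so the triangle inequality for $\bar\delta$ follows
from that for $\delta$. Similarly, a $\bar\delta$-ball of radius $14R$ has
$d$-diameter at most $r$. On it $\delta\le28R$, so $\bar\delta=\delta$ is
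Euclidean there.

Apply Theorem~B and divide the metric of the target by $R$. We get a Hadamard
space $X_j$ and a map $f_j:Z\setminus K_j\to X_j$, with image of diameter at most
$2$, such that $d(f_j(x),f_j(y))\le2^{-j}\rho_+(d(x,y))$ always, and
\begin{equation}\label{far}
 \rho_-(d(x,y))\ge2^j\pi\ \Rightarrow\ d(f_j(x),f_j(y))=2 .
\end{equation}
Choose $c_j$ in the image and let $t_j(x)=\min\{1,2^{-j}d(x,K_j)\}$. Put
$g_j=c_j$ on $K_j$. For $x\notin K_j$ let $g_j(x)$ be the point a fraction
$t_j(x)$ of the way along the geodesic from $c_j$ to $f_j(x)$. By convexity of
the metric of $X_j$,
\begin{equation}\label{near}
 d(g_j(x),g_j(y))\le2^{-j}\bigl(\rho_+(d(x,y))+2d(x,y)\bigr),\qquad x,y\in Z.
\end{equation}

Let $X$ be the $\ell^2$-product of $\R$ and the pointed spaces $(X_j,c_j)$; it is
a Hadamard space. Define
\[
 \Phi(x)=\bigl(d(o,x),g_1(x),g_2(x),\dots\bigr)\in X.
\]
Upper control for $\Phi$ follows from (\ref{near}). For lower control, fix $J$
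and choose $T$ such that $t_1=\dots=t_J=1$ outside $B(o,T)$. If one of $x,y$ lies
in $B(o,T)$, the first coordinates of $\Phi(x)$ and $\Phi(y)$ differ by at least
$d(x,y)-2T$. If neither does, (\ref{far}) applies to $g_1,\dots,g_J$ once
$d(x,y)$ is large. Hence $d(\Phi(x),\Phi(y))\ge2\sqrt J$ whenever $d(x,y)$
exceeds a constant depending only on $J$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem A]
Give $G$ and the $\Gamma_n$ the word metrics coming from a finite generating set
of $G$, and let $Z$ be a coarse union of the $\Gamma_n$. We recall why $Z$ is
asymptotically embeddable~\cite{CWW}. Let $b(g)=g\cdot0$ be the orbit map of a
proper action on Hilbert space. Given $r$, let $K$ be a union of finitely many
$\Gamma_n$, chosen so that the remaining ones are more than $r$ apart and the
remaining $G_n$ have no non-trivial element of length at most $3r$. If
$x,y\notin K$ and $d(x,y)\le r$, then $y=xg$ for a unique $g\in G$ of length at
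most $r$, and we put $\delta(x,y)=\|b(g)\|$. A subset of $Z\setminus K$ of
diameter at most $r$ lifts isometrically to $G$, and on it $\delta$ is the
pseudo-metric induced by $b$. Properness of the action gives $\rho_\pm$. By
Proposition~\ref{prop:coarse} there is a coarse embedding $\Phi$ of $Z$ into a
Hadamard space $X$.

Let $\widehat M$ be the cover of $M$ with deck group $G$. Choose a compactly
supported Lipschitz function $\varphi\ge0$ on $\widehat M$ whose $G$-translates
sum to $1$. Summing these translates over the cosets of $G_n$ gives a partition
of unity $(\varphi_\gamma)_{\gamma\in\Gamma_n}$ on $M_n$. The Lipschitz constants
of the $\varphi_\gamma$ and the volumes of their supports are bounded
independently of $n$. So is the diameter of the set of $\gamma$ for which
$\varphi_\gamma$ does not vanish identically on a given unit ball. Let $f_n(p)$
be the barycenter of the measure $\sum_\gamma\varphi_\gamma(p)\delta_{\Phi(\gamma)}$.
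The barycenter map is $1$-Lipschitz for the $L^1$-Wasserstein metric
\cite[Thm.~6.3]{St}. Hence the $f_n:M_n\to X$ are uniformly Lipschitz, and
$f_n(p)$ is uniformly close to $\Phi(\gamma)$ when $\varphi_\gamma(p)>0$.
Assigning such a $\gamma$ to $p$ gives uniform quasi-isometries
$M_n\to\Gamma_n$, by the uniform \v{S}varc-Milnor lemma of~\cite{AG}. The $f_n$
are therefore uniform coarse embeddings.

Finally, for each $T$ the preimage under $f_n$ of a ball of radius $T$ is covered
by the supports of boundedly many $\varphi_\gamma$. Its volume is thus bounded
independently of $n$ and of the center. The volume of $M_n$ tends to infinity, so
the mean of $d(f_n(\cdot),z)^2$ tends to infinity uniformly in $z$. As
$\lip f_n$ stays bounded, $\lambda_1(M_n;X)\to0$.
\end{proof}

\section{Polar complexes}

Let $W$ be a finite dimensional real vector space with a symmetric bilinear form
of signature $(k,1)$, $k\ge0$. Write $|v|=|\ip vv|^{1/2}$, and let $F$ be one of
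the two components of $\{p:\ip pp<0\}$. We use three standard facts. The form is
positive definite on $p^\perp$ for $p\in F$. We have $\ip pq\le-|p||q|$ on the
closure $\overline F$, with equality for $p,q\in F$ only if they are
proportional. A vector $\nu$ lies in $\overline F$ if $\ip\nu\nu\le0$ and
$\ip\nu p\le0$ for some $p\in F$.

A {\it configuration\/} is a linearly independent family $(n_x)_{x\in A}$ in $W$
for which the convex cone
\[
 P=\{\,p\in F:\ip p{n_x}\le0\text{ for all }x\in A\,\}
\]
is non-empty. Let $C$ be the cone of non-negative combinations of the $n_x$. A
non-empty set $S\subset A$ is a {\it cell\/} if some $p\in P$ is orthogonal to all
the $n_x$, $x\in S$. The form is then positive definite on the span $E_S$ of
these vectors, so the unit vectors in $C\cap E_S$ form a spherical simplex. The
union $\Sigma\subset W$ of these simplices is a finite piecewise spherical
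simplicial complex, the {\it polar complex}. We give it the path metric
$d_\Sigma$, which is infinite between different components. The {\it support\/}
of $w\in\Sigma$ is the smallest cell whose simplex contains $w$.

Links are again polar complexes. Indeed, for a cell $S$, the projections to
$E_S^\perp$ of the $n_x$, $x\notin S$, form a configuration with cone
$P\cap E_S^\perp$. Its cells are the non-empty $T\subset A\setminus S$ for which
$S\cup T$ is a cell. Its polar complex $\Sigma_S$ is the link of $S$ in $\Sigma$.

A unit speed local geodesic $\gamma$ in $\Sigma$, defined on a compact interval or
a circle, consists of finitely many arcs of great circles, each lying in a simplex
\cite[Ch.~I.7]{BH}. As a curve in $W$ it therefore satisfies
\begin{equation}\label{ode}
 \gamma''+\gamma=\sum_i\nu_i\,\delta_{t_i},\qquad
 \nu_i=\gamma'(t_i+)-\gamma'(t_i-),
\end{equation}
in the sense of distributions. We call the $\nu_i$ the {\it turns\/} of $\gamma$.
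Both one-sided derivatives are unit vectors orthogonal to $\gamma(t_i)$, so
\begin{equation}\label{turn}
 \ip{\nu_i}{\gamma(t_i)}=0,\qquad
 \ip{\nu_i}{\gamma'(t_i-)}=-\tfrac12\ip{\nu_i}{\nu_i}.
\end{equation}

\begin{prop}\label{prop:polar}
Let $\Sigma$ be a polar complex.
\begin{enumerate}
\item Every turn of a local geodesic in $\Sigma$ lies in $\overline F$.
\item If $a,b\in\Sigma$ and $\ip ab>-1$, then $d_\Sigma(a,b)<\pi$ and
$\cos d_\Sigma(a,b)\ge\ip ab$.
\item $\Sigma$ is \textup{CAT(1)}.
\end{enumerate}
\end{prop}

\begin{rem}
Part (c) is due to Hodgson and Rivin in dimension three~\cite{HR} and to Charney
and Davis in general~\cite{CD}. Comparing intrinsic and extrinsic distances, by
induction on links, goes back to Moussong~\cite{Mo}. We need (a) and (b) in this
precise form and, since they quickly yield (c), we prove all three.
\end{rem}

We begin with a decomposition of vectors. It is a form of the retraction onto the
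initial singularity of a flat spacetime; compare~\cite{Bo}.

\begin{lem}\label{lem:dec}
Every $c\in C+F$ is uniquely a sum $c=r+q$ with $r\in C$, $q\in P$ and
$\ip rq=0$. The summands depend continuously on $c$.
\end{lem}

\begin{proof}
Write $c=c_1+c_0$ with $c_1\in C$ and $c_0\in F$. On the closed set
$\{p\in P:|p|=1\}$ we have $-\ip cp\ge-\ip{c_0}p\ge|c_0|$, and the middle term is
a proper function of $p$. So $-\ip c{\cdot}$ attains a minimum $T>0$ on this set,
say at $p$. By homogeneity $-\ip c{p'}\ge T|p'|$ for all $p'\in P$, with equality
at $p$. Let $S=\{x:\ip p{n_x}=0\}$. If $\ip e{n_x}\le0$ for all $x\in S$, then
$p+te\in P$ for small $t>0$, and differentiating at $t=0$ gives
$\ip{c-Tp}e\le0$. By Farkas' lemma, $r=c-Tp$ is a non-negative combination of the
$n_x$, $x\in S$. This proves existence, with $q=Tp$.

If $c=r'+q'$ is a second decomposition, then
\[
 -|q'|^2=\ip c{q'}\le\ip q{q'}\le-|q||q'|.
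\]
So $|q'|\ge|q|$. By symmetry equality holds throughout, and $q=q'$. When $c_0$
varies in a small neighborhood, the estimates above keep $q$ in a compact subset
of $P$. Continuity now follows from uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:polar}]
We use induction on $\dim W$. In dimension one $\Sigma$ is empty. So we may assume
the proposition for all the links $\Sigma_S$.

(a) Let $\nu$ be the turn of $\gamma$ at $w=\gamma(t)$, and let $S$ be the support
of $w$. The tangent cone at $w$ is the product of the Euclidean space
$E_S\cap w^\perp$ and the Euclidean cone over $\Sigma_S$. In it, the rays in the
directions $-\gamma'(t-)$ and $\gamma'(t+)$ form a geodesic, which projects to a
constant speed geodesic in each factor. Hence the components of these two
directions in the first factor cancel. Their components in the second factor
either both vanish, or are $\lambda a$ and $\lambda b$, where $\lambda>0$ and
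$a,b\in\Sigma_S$ are at distance at least $\pi$. In the first case $\nu=0$. In the
second, $\nu=\lambda(a+b)$, and $\ip ab\le-1$ by (b) for $\Sigma_S$. Thus
$\ip\nu\nu\le0$. Also $\ip\nu p\le0$ for $p\in P\cap E_S^\perp$, so
$\nu\in\overline F$.

(b) First let $\gamma:[0,L]\to\Sigma$ be a geodesic with $L\le\pi$, turning at
times $t_1<t_2<\cdots$. Solving (\ref{ode}) backwards from $t_j$ and forwards from
$0$ gives
\begin{align*}
 \gamma(0)&=\cos t_j\;\gamma(t_j)-\sin t_j\;\gamma'(t_j-)
            +\sum_{i<j}\sin t_i\;\nu_i,\\
 \gamma(L)&=\cos L\;\gamma(0)+\sin L\;\gamma'(0)+\sum_j\sin(L-t_j)\,\nu_j .
\end{align*}
By (a) we have $\ip{\nu_i}{\nu_j}\le0$ for all $i,j$. The first formula and
(\ref{turn}) show that $\ip{\nu_j}{\gamma(0)}\le0$. The second then gives
\begin{equation}\label{cos}
 \ip{\gamma(0)}{\gamma(L)}\le\cos L .
\end{equation}

Now let $\beta=\ip ab>-1$. We shall join $a$ to $b$ by a path $\sigma$ in $\Sigma$
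along which $\ip{\sigma}{a}>-1$. For $s\in[0,1]$ the vector $c(s)=(1-s)a+sb$
satisfies
\begin{equation}\label{chord}
 \ip{c}{c}>0,\qquad \ip{c}{a}>-|c| .
\end{equation}
The first inequality holds because $\ip cc=1-2s(1-s)(1-\beta)$. The second is
clear unless $\ip ca<0$; in that case $s>0$ and $\beta<0$, and
$|c|^2-\ip ca^2=s^2(1-\beta^2)>0$. Choose $p_a,p_b\in P$ orthogonal to $a,b$
respectively. By compactness, for small $\varepsilon>0$ the inequalities
(\ref{chord}) hold for all $s$ with $c$ replaced by
\[
 \tilde c(s)=c(s)+\varepsilon\bigl((1-s)p_a+sp_b\bigr)\in C+F .
\]
Decompose $\tilde c(s)=r(s)+q(s)$ as in Lemma~\ref{lem:dec}. By uniqueness
$r(0)=a$ and $r(1)=b$. Further,
\[
 \ip rr\ge\ip{\tilde c}{\tilde c}>0,\qquad
 \ip ra\ge\ip{\tilde c}a>-|\tilde c|\ge-|r| .
\]
Since $\ip rq=0$, each $n_x$ occurring in $r$ is orthogonal to $q\in P$. So
$\sigma=r/|r|$ lies in $\Sigma$, and is the required path.

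The continuous function $d_\Sigma(a,\sigma(s))$ starts at $0$ and, by
(\ref{cos}), never equals $\pi$. Hence $d_\Sigma(a,b)<\pi$, and (\ref{cos}) gives
the stated inequality.

(c) The links of vertices are CAT(1) by induction. By \cite[Thm.~II.5.4]{BH} it
remains to exclude a closed local geodesic $\gamma:\R/L\Z\to\Sigma$ of length
$L=2h$ with $0<h<\pi$. Define even continuous functions on $\R/L\Z$ by
\[
 u(t)=\cos(t-h),\qquad v(t)=(t-h)\sin(t-h),\qquad 0\le t\le L,
\]
and note that $v\ge0$. With $D=d^2/dt^2+1$ we have $Du=2\sin h\;\delta_0$ and
$Dv=2u-\alpha\delta_0$, for some constant $\alpha$. Put
$\nu=D\gamma=\sum\nu_i\delta_{t_i}$. Convolving with $\gamma$ gives
\[
 u*\nu=2\sin h\;\gamma,\qquad v*\nu=2u*\gamma-\alpha\gamma .
\]
Using (\ref{turn}) we find
\[
 \sum_{i,j}v(t_j-t_i)\ip{\nu_i}{\nu_j}
 =2\sum_j\ip{(u*\gamma)(t_j)}{\nu_j}
 =2\int_0^L\ip{\gamma}{u*\nu}\,dt=4L\sin h .
\]
The left side is at most zero by (a), while the right side is positive. This
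contradiction completes the induction.
\end{proof}

\section{Locally Euclidean spaces}

Call a finite metric space {\it simplicial\/} if it is isometric to an affinely
independent subset of a Euclidean space. We shall obtain Theorem~B by taking cones
over the following complexes.

\begin{prop}\label{prop:local}
Let $(V,d)$ be a finite metric space in which every ball of radius $14$ is
simplicial. There is a piecewise spherical \textup{CAT(1)} simplicial complex
$\Sigma$ with vertex set $V$ such that for all $x,y\in V$
\begin{equation}\label{bounds}
\begin{aligned}
 d_\Sigma(x,y)&\ge\min\{d(x,y),\pi\},\\
 d_\Sigma(x,y)&\le2\arcsin\bigl(d(x,y)/2\bigr)\quad\text{if }d(x,y)<2 .
\end{aligned}
\end{equation}
\end{prop}

We start with a single affinely independent subset $A$ of a finite dimensional
Euclidean space $E$. A non-empty $S\subset A$ is a {\it cell of\/} $A$ if there
are $e\in E$ and $0\le\varrho<1$ such that
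\begin{equation}\label{empty}
 \|x-e\|=\varrho\ \text{ for }x\in S,\qquad
 \|x-e\|\ge\varrho\ \text{ for }x\in A .
\end{equation}
Projecting $e$ to the affine hull of $A$ lowers all the $\|x-e\|^2$ by the same
amount. So the notion depends only on the metric space $A$. Every point of $A$ is
a cell, and every cell has diameter less than $2$.

These are the cells of a configuration. Equip $W=E\oplus\R\oplus\R$ with the form
\[
 \ip{(v,s,t)}{(v',s',t')}=v\cdot v'-st'-ts',
\]
let $F$ be the component on which $s>0$, and put
\[
 n_x=\bigl(x,\,1,\,\tfrac12(\|x\|^2-1)\bigr),\qquad x\in A .
\]
The $n_x$ are linearly independent, and
\begin{equation}\label{gram}
 \ip{n_x}{n_y}=1-\tfrac12\,d(x,y)^2 .
\end{equation}
The rays of $F$ are spanned by the vectors $p=(e,1,\frac12(\|e\|^2+h^2))$ with
$e\in E$ and $h>0$, and
\[
 \ip p{n_x}=\tfrac12\bigl(1-h^2-\|x-e\|^2\bigr).
\]
Thus $P$ contains all such $p$ with $h\ge1$, and the two notions of cell agree,
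with $\varrho^2=1-h^2$. Denote the polar complex by $\Sigma(A)$, and identify $x$
with the vertex $n_x$.

\begin{lem}\label{lem:eucl}
Let $A$ be simplicial. Then $\Sigma(A)$ is \textup{CAT(1)} and satisfies
\textup{(\ref{bounds})}. If $w,w'\in\Sigma(A)$ are at distance at most $\pi$, then
$d(x,y)\le10$ for every $x$ in the support of $w$ and every $y$ in the support
of $w'$.
\end{lem}

\begin{proof}
The CAT(1) property and the upper bound in (\ref{bounds}) follow from
Proposition~\ref{prop:polar} and (\ref{gram}).

For $w=\sum\mu_xn_x\in\Sigma(A)$ define
\[
 m(w)=\sum\mu_x,\qquad z(w)=\frac1{m(w)}\sum\mu_x\,x\in E .
\]
By (\ref{gram}) we have $1=\ip ww\le m(w)^2$. So $m\ge1$, with equality at the
vertices. The function $m$ is the restriction of the linear coordinate $s$ on
$W$, which is non-negative on $\overline F$.

Let $\gamma:[0,L]\to\Sigma(A)$ be a geodesic from $w$ to $w'$, with $0<L\le\pi$.
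Regard $m$, $z$ and $\rho=1/m$ as functions of $t$ along $\gamma$. Then
$\rho\gamma=(z,1,*)$. Away from the turns, the derivative of this curve equals
both $(z',0,*)$ and $\rho'\gamma+\rho\gamma'$. Taking its square in the two ways,
\[
 \|z'\|^2=\rho'^2+\rho^2 .
\]
Hence the curve $z$ has the same length $\ell$ as the plane curve
$t\mapsto\rho(t)(\cos t,\sin t)$.

By (\ref{ode}) and Proposition~\ref{prop:polar}(a), we have $m''+m=0$ between
turns, and the jumps of $m'$ are non-negative. So the function with value
$r\,m(t)$ at $r(\cos t,\sin t)$ is piecewise linear and convex on the convex
sector $0\le t\le L$. The set where it is at most $1$ is convex, and is bounded
by our plane curve and by two radial segments. As $m\ge1$, this set lies in the
sector of angle $L$ of the unit disc. Perimeter is monotone on plane convex sets,
so
\[
 \|z(w)-z(w')\|\le\ell\le L+2-\rho(0)-\rho(L).
\]
When $w$ and $w'$ are vertices the right side is $L$, which is the lower bound in
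(\ref{bounds}). In general the right side is at most $\pi+2$. The point $z(w)$
lies in the convex hull of the support of $w$, hence within $2$ of each of its
points, and likewise for $w'$. So $d(x,y)\le\pi+6\le10$. The case $w=w'$ is
clear.
\end{proof}

Now let $V$ be as in Proposition~\ref{prop:local}.

\begin{lem}\label{lem:cell}
Let $A\subset V$ be simplicial, let $x\in S\subset A$, and suppose that
$B(x,2)\subset A$. Then $S$ is a cell of $A$ if and only if it is a cell of
$B(x,2)$.
\end{lem}

\begin{proof}
Realize $A$, and with it $B(x,2)$, in a Euclidean space. A cell of $A$ containing
$x$ lies in $B(x,2)$, and is a cell of this ball with the same $e$ and $\varrho$.
Conversely, suppose (\ref{empty}) holds for $B(x,2)$. A point $y\in A$ with
$\|y-e\|<\varrho$ would have $d(x,y)<2\varrho<2$, and so would lie in $B(x,2)$.
This is impossible, so (\ref{empty}) holds for $A$.
\end{proof}

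\begin{proof}[Proof of Proposition~\ref{prop:local}]
Call $S\subset V$ a cell if it is a cell of $B(x,2)$ for some $x\in S$. It is then
a cell of $B(y,2)$ for every $y\in S$, by two applications of
Lemma~\ref{lem:cell} with $A=B(x,4)$. In particular, non-empty subsets of cells
are cells. Give each cell the spherical simplex with Gram matrix (\ref{gram}).
These simplices agree along common faces and form a piecewise spherical complex
$\Sigma$ with vertex set $V$.

Fix $x\in V$ and put $A=B(x,14)$. By Lemma~\ref{lem:cell}, a subset of $B(x,12)$
is a cell of $V$ exactly when it is a cell of $A$. So for $r\le12$ the ball
$B(x,r)$ spans the same subcomplex $\Sigma_r$ in $\Sigma$ and in $\Sigma(A)$.
Cells have diameter less than $2$, so a simplex of either complex which meets
$\Sigma_{10}$ lies in $\Sigma_{12}$. Hence $\Sigma_{12}$ is a neighborhood of
$\Sigma_{10}$ in both.

Let $w$ be a point whose support contains $x$. We claim that the paths of length
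at most $\pi$ starting at $w$ are the same in $\Sigma$ and in $\Sigma(A)$, and that
they lie in $\Sigma_{10}$. Such a path in $\Sigma(A)$ lies in $\Sigma_{10}$ by
Lemma~\ref{lem:eucl}. For such a path in $\Sigma$, take the longest initial
segment contained in the closed set $\Sigma_{10}$. If it were not the whole path,
a slightly longer segment would lie in $\Sigma_{12}\subset\Sigma(A)$, and hence
again in $\Sigma_{10}$. This proves the claim.

Taking $w=x$, we see that (\ref{bounds}) for $\Sigma$ follows from (\ref{bounds})
for $\Sigma(A)$. The link of $x$ is the same in the two complexes, so it is
CAT(1). Finally, a closed local geodesic of $\Sigma$ through $w$, of length less
than $2\pi$, would lie in $\Sigma_{10}$ by the claim. It would then be a closed
local geodesic of $\Sigma(A)$, which is impossible. Since $x$ and $w$ were
arbitrary, $\Sigma$ is CAT(1) by \cite[Thm.~II.5.4]{BH}.
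\end{proof}

\begin{proof}[Proof of Theorem B]
By rescaling we may assume $R=1$. Let $U\subset V$ be finite and non-empty, and
let $\eta>0$. For distinct $x,y\in U$ put $d_\eta(x,y)=(d(x,y)^2+\eta)^{1/2}$.
This defines a metric, whose balls are contained in the corresponding balls for
$d$. A subset which is Euclidean for $d$ is simplicial for $d_\eta$: add to its
points pairwise orthogonal vectors of length $(\eta/2)^{1/2}$, in new dimensions.
So Proposition~\ref{prop:local} applies to $(U,d_\eta)$.

The Euclidean cone $X_{U,\eta}$ over the resulting complex $\Sigma$ is a Hadamard
space, by Berestovskii's theorem \cite[Thm.~II.3.14]{BH}. Send $x\in U$ to the
point at distance $1$ from the apex in the direction $x$. The images of $x$ and
$y$ are at distance $2\sin(\min\{d_\Sigma(x,y),\pi\}/2)$. By (\ref{bounds}) this
lies between
\[
 2\sin\frac{\min\{d_\eta(x,y),\pi\}}2\qquad\text{and}\qquad
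 \min\{d_\eta(x,y),2\}.
\]
Choose an ultrafilter on the set of pairs $(U,\eta)$ along which $U$ exhausts $V$
and $\eta\to0$. The ultraproduct of the $X_{U,\eta}$, based at the apices, is
CAT(0), since geodesics and the midpoint inequality pass to the limit. Its
completion $X$ and the limit map $f$ have the required properties.
\end{proof}

\begin{rem}
Theorem~B also applies to graphs of unbounded degree. Let
$\mathcal C\subset(\Z/2)^n$ be a non-zero linear code of minimum weight $D$. Give
$(\Z/2)^n/\mathcal C$ the square root of the quotient Hamming metric. A ball of
radius $\sqrt D/2$ lifts isometrically to $\{0,1\}^n\subset\R^n$, and the diameter
is at most $\sqrt n$. With $R=\sqrt D/28$ we obtain an embedding into a Hadamard
space with distortion less than $17\sqrt{n/D}$. This is bounded for
asymptotically good codes. Quotients by codes are standard examples of
non-embeddability into $L^1$ and Hilbert space~\cite{KN}, and they underlie the
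base graphs of the super-expanders in~\cite{MN2}.
\end{rem}

We end with a by-product and a limitation. The by-product is that the construction
is canonical, and uses finiteness of $V$ only to know that balls are finite and
that there are finitely many shapes of simplices. So it applies to any finitely
generated a-T-menable group $G$, with the invariant metric given for $g\ne h$ by
$\varepsilon(1+\|b(g)-b(h)\|^2)^{1/2}$. Such a group therefore acts properly and
cocompactly on connected CAT(1) complexes in which its generators move a vertex
by an arbitrarily small amount.

The limitation is that we do not settle the two open problems of the introduction
in general. Theorem~A shows that a graph sequence of bounded degree which embeds
coarsely into no Hadamard space cannot admit a fibred coarse embedding into
Hilbert space. That condition is not sufficient: the cone construction embeds the
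towers of cocompact lattices of higher rank. We do not know whether, in
Theorem~A, a proper action of $G$ on an arbitrary Hadamard space would suffice.

\end{document}
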